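\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A greedy proof of the Trotter--Wang theorems]{A greedy proof of the Trotter--Wang theorems on cover graphs and incidence posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trotter and Wang proved that for all $g$ and $r$ there is a poset of height $r$ whose cover graph has girth at least $g$, chromatic number $r$, and eye parameter at most two, witnessed by two linear extensions. Their proof rests on the existence of hypergraphs with large girth and large chromatic number. We give a proof of about one page that uses no hypergraphs and no outside result. It repeats one step: take $r$ copies of a graph and greedily add a matching. Their theorem on incidence posets of dimension four follows in a few lines. As a separate application, we disprove their conjecture that cover graphs of large girth have bounded chromatic number when the poset has bounded dimension.
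\end{abstract}

\maketitle

\section{Introduction}

All graphs and posets are finite. The \emph{cover graph} of a poset joins $u$ and $v$ when $u<v$ and there is no $w$ with $u<w<v$. The \emph{height} of a poset is the largest size of a chain, and its \emph{dimension} is the least number of linear extensions whose intersection is the poset. The \emph{incidence poset} of a graph consists of its vertices and edges, viewed as sets of size one and two and ordered by inclusion. Two linear orders on $V(G)$ \emph{witness} $\operatorname{eye}(G)\le2$ if, for each edge, no vertex lies strictly between its ends in both orders.

The two main theorems of Trotter and Wang are the following. The first answers a question of K\v{r}\'{\i}\v{z} and Ne\v{s}et\v{r}il \cite{KN}, and the second a question of Haxell.

\begin{theorem}[{\cite[Theorem 2.7]{TW}}]\label{t:cover}
For all positive integers $g,r$ there is a poset $P$ of height $r$ whose cover graph $G$ has girth at least $g$ and $\chi(G)=r$, and which has two linear extensions witnessing $\operatorname{eye}(G)\le2$.
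\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{TW}}]\label{t:inc}
For every $r\ge1$ there is a graph $G$ with $\chi(G)\ge r$ whose incidence poset has dimension at most $4$.
\end{theorem}

\subsection*{Previous proofs}
Trotter and Wang prove Theorem~\ref{t:cover} by induction on $r$, using the recursion of Descartes in the form given by Ne\v{s}et\v{r}il and R\"odl \cite{NR79}. Each step requires a hypergraph of girth at least $g$ and chromatic number $r+1$ whose edges are as large as the whole previous graph. The existence of such hypergraphs \cite{EH,Lo,NR79} is quoted. That result already contains the existence of graphs of large girth and large chromatic number, which is the main difficulty. Dam\'asdi \cite{Da} recently realized such graphs by points and axis-parallel rectangles, using the same recursion and the same hypergraph theorem.

Trotter and Wang deduce Theorem~\ref{t:inc} from the theorem of K\v{r}\'{\i}\v{z} and Ne\v{s}et\v{r}il \cite{KN} that cover graphs of two-dimensional posets have unbounded chromatic number. Other proofs of the latter are in \cite{CPST,Da,To}. Tomon's probabilistic proof \cite{To} is short and gives strong bounds, but it controls neither girth nor height, so it does not give Theorem~\ref{t:cover}.

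\subsection*{What is new}
Section~\ref{s:proof} proves both theorems in full, using only the pigeonhole principle and counting. There is no auxiliary hypergraph, no induction on the chromatic number or the girth, and no deletion of short cycles. The complete argument is shorter than the reduction to the hypergraph theorem in \cite{TW}.

The examples are also much smaller. They have maximum degree at most $2r^4$, whatever the girth, and at most $\exp(r^{O(g)})$ vertices. Those of \cite{TW} have tower-type size in $r$, since an $N$-uniform hypergraph that is not $2$-colourable has at least $2^{N-1}$ edges.

Section~\ref{s:two}, which is not needed for Theorems~\ref{t:cover} and~\ref{t:inc}, derives a further result from the construction.

\begin{theorem}\label{t:two}
For all positive integers $g,r$ there is a poset of dimension at most $2$ whose cover graph has girth at least $g$ and chromatic number $r$.
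\end{theorem}

This disproves \cite[Conjecture 5.1]{TW}, which states that for $g\ge5$ the chromatic number of a cover graph of girth at least $g$ is bounded in terms of $g$ and the dimension of the poset. We know of no earlier disproof. The constructions of \cite{TW,Da} give large girth only for a \emph{subgraph} of the cover graph of a two-dimensional poset.

\subsection*{Sources of the ideas}
Placing blocks side by side in one order, and interleaving them row by row in the other, is the layout of Tomon \cite{To}. Our rows use only far-apart vertices from level $i$ of block $i$, and this is what controls girth and height. Choosing edges inside prescribed sets and counting colourings goes back to Ne\v{s}et\v{r}il and R\"odl \cite{NR78}; we make the choices greedily. Preserving girth by working with far-apart vertices of low degree is in the spirit of Erd\H{o}s and Sachs \cite{ES}. The passage from two orders to four by reversal is from \cite{TW}.

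\section{The proof}\label{s:proof}

The idea is that a colouring with $r-1$ colours repeats a colour on any $r$ vertices. So one well-chosen edge among any $r$ vertices destroys a fixed fraction of the proper colourings, and linearly many such edges destroy them all.

Fix $r\ge2$ and $g\ge3$, and put
\[
q=1-1/r^2,\qquad \Delta=2r^4.
\]
Consider a graph $G$ with $m$ edges whose vertices are partitioned into \emph{levels} $1,\dots,r$, each an independent set of size $n\ge1$. Its \emph{density} is $m/n$. Call $G$ \emph{good} if:
\begin{enumerate}
\item[(a)] at most a fraction $q^m$ of all maps $V(G)\to\{1,\dots,r-1\}$ are proper colourings;
\item[(b)] $G$ has maximum degree at most $\Delta$ and girth at least $g$;
\item[(c)] there are linear orders $<_1,<_2$ witnessing $\operatorname{eye}(G)\le2$, in both of which the lower-level end of each edge precedes the other end.
\end{enumerate}
The graph with $r$ vertices and no edges is good.

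\begin{lemma}\label{l:step}
If there is a good graph of density $d\le r^4$, then there is a good graph of density at least $d+1/(2r\Delta^g)$.
\end{lemma}

\begin{proof}
Let $G$ be good, with $d=m/n\le r^4$. The degrees in any one level sum to at most $m\le\Delta n/2$, so at least $n/2$ vertices of that level have degree less than $\Delta$. Among them take a maximal set with pairwise distances at least $g$. At most $1+\Delta+\dots+\Delta^{g-1}\le\Delta^g$ vertices lie at distance less than $g$ from a given vertex, so this set has size at least
\[
s=\lceil n/(2\Delta^g)\rceil.
\]

Take disjoint copies $G_1,\dots,G_r$ of $G$, with every vertex keeping its level. \emph{In level $i$ of copy $G_i$}, select $s$ vertices of degree less than $\Delta$ with pairwise distances at least $g$, and label them $v_{i,1}<_2\dots<_2v_{i,s}$. For $1\le t\le s$, call $R_t=\{v_{1,t},\dots,v_{r,t}\}$ a \emph{row}.

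For $t=1,\dots,s$ in turn, add one edge inside $R_t$: join a pair that is monochromatic in the largest number of proper $(r-1)$-colourings of the current graph. The resulting graph $G'$ has $rm+s$ edges and levels of size $rn$. Its density is $d+s/(rn)\ge d+1/(2r\Delta^g)$. We check that it is good.

\smallskip
(a) For the disjoint union of the copies, the fraction of maps that are proper is at most $q^{rm}$. Every $(r-1)$-colouring makes some pair in $R_t$ monochromatic, and there are fewer than $r^2$ pairs. So each new edge multiplies the number of proper colourings by at most $q$. The final fraction is at most $q^{rm+s}$.

\smallskip
(b) The new edges form a matching on vertices of degree less than $\Delta$, so the degree bound holds. A cycle with no new edge lies in one copy and has length at least $g$. Any other cycle contains a path in one copy between two distinct selected vertices, because the new edges form a matching. That path has length at least $g$.

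\smallskip
(c) For the new first order, list $G_1,\dots,G_r$ one after another, each in its own first order. Write the second order of $G_i$ as
\[
W_{i,0}\;v_{i,1}\;W_{i,1}\;\cdots\;v_{i,s}\;W_{i,s},
\]
where the $W_{i,t}$ are possibly empty lists, and put $W_t=W_{1,t}\cdots W_{r,t}$. The new second order is
\[
W_0\;R_1\;W_1\;\cdots\;R_s\;W_s,
\]
where each row is listed starting with the two ends of its new edge, the lower-level end first.

Both new orders agree with the old ones on each copy. A vertex between the ends of an old edge in the first order belongs to the same copy as that edge, so old edges still satisfy (c). A new edge joins $v_{i,t}$ in level $i$ to $v_{j,t}$ in level $j$, for some $i<j$. The end $v_{i,t}$ comes first in both orders, and nothing lies between the two ends in the second order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
For $r=1$ take a single point. Otherwise we may assume $g\ge3$. Start with $r$ isolated vertices and apply Lemma~\ref{l:step} until we have a good graph $G$ with $m>r^4n$. By (a), its number of proper $(r-1)$-colourings is at most
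\[
(r-1)^{rn}q^m\le e^{r^2n}\,e^{-m/r^2}<1.
\]
The levels give a proper $r$-colouring, so $\chi(G)=r$. By (b), the girth is at least $g$.

Direct each edge towards its higher level, and let $P$ be the transitive closure. By (c), $<_1$ and $<_2$ are linear extensions of $P$ witnessing $\operatorname{eye}(G)\le2$. Every cover of $P$ is an edge of $G$. Conversely, every edge $uv$ is a cover, since $u<w<v$ in $P$ would put $w$ between $u$ and $v$ in both orders. So $G$ is the cover graph of $P$.

The levels are antichains, so the height is at most $r$. It is at least $\chi(G)=r$, because colouring each element by the size of a longest chain ending at it is a proper colouring of $G$.
\end{proof}

The lemma is applied at most $r\Delta^{g+1}+1$ times, and each application multiplies the number of vertices by $r$. This gives the bound $|V(G)|\le\exp(r^{O(g)})$ stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:inc}]
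Take $G$ and its two orders from Theorem~\ref{t:cover}. In each of these orders and their two reverses, insert every edge into the gap just after its later end, breaking ties arbitrarily. This gives four linear extensions of the incidence poset.

Let $\alpha\not\subseteq\beta$ be elements of that poset, and pick a vertex $w\in\alpha\setminus\beta$. In one of the four orders, $w$ comes after all vertices of $\beta$. This is clear if $\beta$ is a single vertex, and is the eye condition if $\beta$ is an edge. In the corresponding extension, $\beta<\{w\}\le\alpha$. Hence the intersection of the four extensions is the incidence poset.
\end{proof}

\section{A further consequence: dimension two}\label{s:two}

The graph $G$ above is a subgraph of the cover graph of ${<_1}\cap{<_2}$, but the other covers may create short cycles. To prove Theorem~\ref{t:two} we add points that block these covers. This increases the height.

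An \emph{ordered graph} is a graph with a linear order on its vertices. An ordered graph $G$ is a \emph{merge} of induced ordered subgraphs $L$ and $R$ if they partition $V(G)$ and, for every edge $uv$ with $u\in V(L)$ and $v\in V(R)$, the vertex $v$ is the immediate successor of $u$. Such edges form a matching. Call an ordered graph \emph{mergeable} if it can be built from single vertices by merges.

The graphs constructed in Section~\ref{s:proof}, ordered by $<_2$, are mergeable. This is clear for the edgeless starting graph. In Lemma~\ref{l:step}, the subgraph of $G'$ induced on the first $j$ copies is a merge of the subgraph induced on the first $j-1$ copies and $G_j$.

\begin{lemma}\label{l:ladder}
Let $G$ be mergeable and $g\ge3$. There is a finite set $X\supseteq V(G)$ with linear orders $\prec_1,\prec_2$, where $\prec_2$ extends the order of $G$, such that the cover graph $H$ of ${\prec_1}\cap{\prec_2}$ contains $G$ and satisfies:
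\begin{itemize}
\item[$(*)$] every cycle of $H$ of length less than $g$, and every path of $H$ of length less than $g$ with both ends in $V(G)$, is contained in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction, a single vertex being trivial. Let $G$ be a merge of mergeable graphs $L$ and $R$, and let $M$ be the matching between them. Induction gives disjoint sets $X_L,X_R$, each with two orders, and cover graphs $H_L,H_R$.

\smallskip
\emph{The orders.} Cut the second order of $X_L$ just after each vertex of $L$, and cut the second order of $X_R$ just before each vertex of $R$. This gives one piece for each vertex of $G$, together with a leftover head of $X_R$ and a leftover tail of $X_L$, both possibly empty. List the head, then the pieces in the order of $G$, then the tail. This list extends both second orders and the order of $G$, and the ends of each edge of $M$ are still consecutive. Split it into consecutive blocks $Y_1,\dots,Y_k$, each consisting of the two ends of an edge of $M$ or of one element not incident with $M$.

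Take disjoint lists $A_i,B_i$ $(1\le i\le2k)$ of $g+1$ new elements each, and let $Z$ be their union. Order $X=X_L\cup Z\cup X_R$ by
\begin{align*}
\prec_1:&\quad X_L\;A_1\cdots A_{2k}\;B_1\cdots B_{2k}\;X_R,\\
\prec_2:&\quad (A_1B_1\,Y_1\,A_2B_2)\,(A_3B_3\,Y_2\,A_4B_4)\cdots(A_{2k-1}B_{2k-1}\,Y_k\,A_{2k}B_{2k}),
\end{align*}
where $X_L$ and $X_R$ carry their first orders in $\prec_1$. Write $<$ for the intersection of the two orders. Each $A_i$ is a chain, with least element $a_i^-$ and greatest element $a_i^+$. Define $b_i^-$ and $b_i^+$ likewise.

\smallskip
\emph{The covers.} The sets $X_L$, $Z$ and $X_R$ are intervals of $\prec_1$, so the covers inside each are those of the induced subposet. In particular, $H$ induces $H_L$ on $X_L$ and $H_R$ on $X_R$.

Let $x\in X_L\cap Y_i$ and $y\in X_R\cap Y_j$. If $i>j$, they are incomparable. If $i<j$, then $x<a_{2i}^-<y$. If $i=j$, then $xy\in M$, and $y$ covers $x$ because they are consecutive in $\prec_2$. Hence
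\[
H-Z=H_L\cup H_R\cup M\supseteq G.
\]

The only comparabilities between different new chains are $A_i<A_j$ and $B_i<B_j$ for $i<j$, and $A_i<B_j$ for $i\le j$. So the edges of $H$ inside $Z$ are the edges along the chains and the edges of the vertex-disjoint paths
\[
T_i=b_{i-1}^+\;b_i^-\;a_i^+\;a_{i+1}^-\qquad(1\le i\le2k),
\]
where the undefined vertices $b_0^+$ and $a_{2k+1}^-$ are omitted.

An element of $X_L\cap Y_j$ has no element of $Z$ below it, and $a_{2j}^-$ is the least element of $Z$ above it. So its only possible neighbour in $Z$ is $a_{2j}^-$, which lies on $T_{2j-1}$. Dually, the only possible neighbour in $Z$ of an element of $X_R\cap Y_j$ is $b_{2j-1}^+$, which lies on $T_{2j}$. Each $Y_j$ contains at most one element of $X_L$ and at most one of $X_R$. Therefore each $T_i$ sends at most one edge out of $Z$, and the interior vertices of the new chains have degree two in $H$.

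\smallskip
\emph{Property $(*)$.} Let $C$ be a cycle or path as in $(*)$. If $C$ used one edge along a new chain, it would use all $g$ edges of that chain. So it uses none. Without these edges, $Z$ splits into the paths $T_i$ and isolated vertices, each attached to the rest of $H$ by at most one edge. As $C$ has no end in $Z$, it avoids $Z$.

Thus $C\subseteq H_L\cup H_R\cup M$. Deleting the edges of $M$ from $C$ leaves either a cycle in $H_L$ or $H_R$, or a family of paths, each lying in $H_L$ with ends in $V(L)$ or in $H_R$ with ends in $V(R)$. All have length less than $g$, so by induction they lie in $L$ or $R$. Hence $C\subseteq G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
We may assume $r\ge2$ and $g\ge3$. Apply Lemma~\ref{l:ladder} to the graph $G$ constructed in the proof of Theorem~\ref{t:cover}. The resulting poset has dimension at most $2$. Its cover graph $H$ has $\chi(H)\ge r$ because it contains $G$, and has girth at least $g$ by $(*)$. Removing a maximal element from a poset just deletes that vertex from the cover graph, and so lowers the chromatic number by at most one. Remove maximal elements one at a time until the chromatic number is exactly $r$.
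\end{proof}

\end{document}
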